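\documentclass[a4paper, 10pt, reqno]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{BFS}{Theorem of Ben\'{\i}tez, Fern\'andez and Soriano}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\begin{document}
\title{Branching of Steiner Minimal Trees away from their terminals in
$\ell_p^d$ and other Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the open unit ball contains no terminal of a Steiner Minimal Tree.
We estimate how many edges of the tree can meet the concentric ball of radius
$t<1$. For $t=0$ this is the problem of the degree of a Steiner point.
We determine the order of growth as $t\to1$ in every smooth Minkowski space of
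dimension $d\geq3$. It is $(1-t)^{-(d-1)/2}$ if the space is euclidean, and
$(1-t)^{-(d-1)}$ in all other cases, in particular in $\ell_p^d$ for
$1<p<\infty$, $p\neq2$. The same holds for the length inside the ball, with
$d-2$ in place of $d-1$. Our euclidean upper bound is essentially the square root
of the bound of Cherkashin, Prozorov and Teplitskaya (2026), and it settles the
order of growth in $t$ in questions of David.
For fixed $t>0$ we show that the maximum over all $d$-dimensional norms is
$d^{\,d+o(d)}$. Finally, we disprove Conger's conjecture (1989) on degrees for
piecewise differentiable elliptic norms in every dimension $d\geq 3$.
\end{abstract}

\section{Introduction}
Let $X$ be a \emph{Minkowski space}, that is, a real normed space of finite
dimension $d$, and let $B$ be its closed unit ball. A \emph{Steiner Minimal Tree
(SMT)} of a finite set $S\subset X$ is a shortest tree with straight edges whose
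vertex set contains $S$. We call the points of $S$ \emph{terminals} and the other
vertices \emph{Steiner points}. Steiner points are assumed to have degree at
least $3$.

The structure of an SMT at a single point is well understood when the norm is
smooth. Lawlor and Morgan \cite{LM} proved that Steiner points then have degree
at most $d+1$. Swanepoel \cite{Sw99} proved the same for terminals. He also showed
that in $\ell_p^d$, $1<p<\infty$, all degrees are bounded in terms of $p$ alone,
and concluded that these spaces resemble euclidean space as far as SMT's are
concerned.

A degree bound does not say how many branches can pass through a region of
positive size. Call an SMT \emph{admissible} if no terminal lies in the interior
of $B$. For $0\leq t<1$ define
\begin{align*}
N(X,t)&:=\sup_T\,(\text{number of edges of $T$ that meet } tB),\\
L(X,t)&:=\sup_T\,(\text{length of } T\cap tB),
\end{align*}
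where $T$ ranges over all admissible SMT's in $X$. Thus $N(X,0)$ is the largest
degree of a Steiner point, and $N(X,t)$ is its counterpart at scale $t$.

In euclidean space, Paolini and Stepanov \cite{PS} showed that Steiner trees are
locally finite away from the terminals, even when there are infinitely many
terminals. Teplitskaya \cite[Section~2.3]{Tep} lists quantitative questions
suggested by G.~David: how many points of the tree can lie on the sphere of radius
$t$, how many Steiner points can lie inside it, and how long can the tree be there?
The best upper bounds known to us are due to Cherkashin, Prozorov and Teplitskaya
\cite{CPT} (see also \cite{Tep}). They have the form
$(Cd/(1-t))^{d-1}$ for the number of pieces and $(Cd/(1-t))^{d-2}$ for the length.

Our main result, Theorem~\ref{main}, is that in a smooth space of dimension
$d\geq3$,
$$N(X,t)\asymp(1-t)^{-\alpha(d-1)},\qquad L(X,t)\asymp(1-t)^{-\alpha(d-2)}
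\qquad(t\to1),$$
where $\alpha=\frac12$ if $X$ is euclidean and $\alpha=1$ otherwise. Here $\asymp$
denotes equality up to positive factors depending only on $X$. The number of
Steiner points in $tB$ and the number of crossings of its boundary have the same
maximal order as $N(X,t)$. So the exponents in \cite{CPT} are correct for every
smooth space except the euclidean one, where they can be halved. At a positive
scale, $\ell_p^d$ with $p\neq2$ no longer resembles $\ell_2^d$.

The upper bounds are proved in Section~\ref{upper}, from inequalities derived in
Section~\ref{inequalities}. The lower bounds are proved in Section~\ref{lower}.
They combine a construction that places many prescribed Steiner points in a single
SMT with a characterization of inner product spaces from \cite{BFS}.

In Section~\ref{dimension} we fix $t$ and let $d$ grow. Although degrees in
$\ell_2^d$ are at most $3$, we find that $N(\ell_2^d,\frac12)$ is at least
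exponential in $d$. In $\ell_1^d$, where degrees are at most $2d$, we obtain
$N(\ell_1^d,t)=d^{\,d+o(d)}$, which is the maximum over all norms. We do not
determine the dependence on $d$ in the euclidean case, where our upper bound is
$d^{\,d/2+o(d)}$.

In Section~\ref{elliptic} we return to $t=0$. Conger conjectured that Steiner
points have degree at most $2d$ if the norm is piecewise differentiable and
elliptic \cite{Conger}, \cite[p.~128]{Morganbook}, \cite{Sw07}. We show that
degree $2^d$ occurs.

\section{Derivation of the growth inequalities}\label{inequalities}
We assume $d\geq3$ throughout. We identify an SMT with the union of its edges and
write $\abs{T}$ for its length. No connected finite union of segments containing
the terminals is shorter than an SMT.

Fix an admissible SMT $T$. For $0\leq r<1$ let $\ell(r)$ be the length of
$T\cap rB$, let $b(r)$ be the number of Steiner points in $rB$, and let $e(r)$ be
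the number of edges that meet $rB$. Call $r\in(0,1)$ \emph{regular} if it is
neither the norm of a vertex nor the minimum of the norm on an edge. All but
finitely many $r$ are regular.

For regular $r$, each edge meets the sphere of radius $r$ in at most two points
and crosses it there. Let $n(r)$ be the total number of these crossings. Then
$T\cap rB$ is a forest with $n(r)$ leaves, and its other vertices have degree at
least $3$. Hence
\begin{equation}\label{counts}
b(t)\leq e(t),\qquad b(t)\leq n(r),\qquad e(t)\leq 2n(r)
\qquad\text{for regular } r\geq t.
\end{equation}

The first lemma is a standard comparison with a spanning tree, of the kind that
goes back to Few \cite{Few}.

\begin{lemma}\label{spanning}
For regular $r$ we have $\ell(r)\leq 20\,n(r)^{(d-2)/(d-1)}$.
\end{lemma}

\begin{proof}
Consider $k\geq2$ unit vectors with minimum distance $s\in(0,2]$. The open balls
of radius $s/2$ around them are disjoint. Comparing volumes gives
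$$k(s/2)^d\leq(1+s/2)^d-(1-s/2)^d\leq ds\,2^{d-1}.$$
Thus $s\leq4(2d/k)^{1/(d-1)}\leq10k^{-1/(d-1)}$. The same bound holds on any
smaller sphere.

Starting with the $n=n(r)$ crossings, repeatedly join a closest pair and discard
one of its two points. This produces a tree on the crossings of length at most
$$10\sum_{k=2}^nk^{-1/(d-1)}\leq10\,\frac{d-1}{d-2}\,n^{(d-2)/(d-1)}
\leq20\,n^{(d-2)/(d-1)}.$$
If we replace $T\cap rB$ by this tree, we still have a connected set containing
all terminals. The lemma follows from the minimality of $T$.
\end{proof}

The function $\ell$ is nondecreasing, hence differentiable almost everywhere.
The second inequality below is what distinguishes the euclidean case.

\begin{lemma}\label{growth}
For almost all $r\in(0,1)$ we have $\ell'(r)\geq n(r)$. If $X=\ell_2^d$, then also
$$\ell(r)\,\ell'(r)\geq r\,n(r)^2.$$
\end{lemma}

\begin{proof}
Along an edge, the norm changes at rate at most $1$. So if $r$ is regular and
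$h>0$ is small, each crossing contributes at least $h$ to $\ell(r+h)-\ell(r)$.

Now let $X=\ell_2^d$. Let $x_1,\dots,x_n$ be the crossings, let $u_i$ be the
outward unit direction of the edge at $x_i$, and put
$c_i=\ipr{x_i}{u_i}/r\in(0,1]$. Then $\ell'(r)=\sum_i1/c_i$.

A segment from $x$ to $y$ with unit direction $u$ has length
$\ipr{y}{u}+\ipr{x}{-u}$. Sum this over the edges of the forest $T\cap rB$.
The terms belonging to a Steiner point cancel, because the unit directions of its
edges sum to zero. This gives Maxwell's formula \cite{GP},
$$\ell(r)=\sum_{i=1}^n\ipr{x_i}{u_i}=r\sum_{i=1}^nc_i.$$
Finally, $(\sum_ic_i)(\sum_i1/c_i)\geq n^2$ by the Cauchy--Schwarz inequality.
\end{proof}

The increment of a nondecreasing function is at least the integral of its
derivative. Therefore, for $0\leq t<t'<1$,
\begin{align}
\ell(t')&\geq\int_t^{t'}n(r)\,dr&&\text{in every } X,\label{int1}\\
\ell(t')^2&\geq\int_t^{t'}2r\,n(r)^2\,dr&&\text{in } \ell_2^d.\label{int2}
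\end{align}

\section{Upper bounds for Minkowski spaces}\label{upper}
We first show that bounds of the form found in \cite{CPT} hold for every norm.

\begin{theorem}\label{general}
For any Minkowski space $X$ of dimension $d\geq3$ and any $0\leq t<1$,
$$N(X,t)\leq2\Bigl(\frac{20d}{1-t}\Bigr)^{d-1},\qquad
L(X,t)\leq20\Bigl(\frac{20d}{1-t}\Bigr)^{d-2}.$$
\end{theorem}

\begin{proof}
Put $y=\ell/20$ and $\beta=1/(d-2)$. Lemma~\ref{spanning} says that
$n\geq y^{1+\beta}$, so $y'\geq y^{1+\beta}/20$ almost everywhere by
Lemma~\ref{growth}. If $y(t)>0$, then $-y^{-\beta}$ is negative and nondecreasing
on $[t,1)$, with derivative at least $\beta/20$ almost everywhere. Hence
$y(t)^{-\beta}\geq\beta(1-t)/20$. In all cases,
\begin{equation}\label{lengthgeneral}
\ell(t)\leq20\Bigl(\frac{20(d-2)}{1-t}\Bigr)^{d-2}.
\end{equation}
Now let $t'=t+(1-t)/(d-1)$, so that $(d-2)/(1-t')=(d-1)/(1-t)$. By \eqref{int1},
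and \eqref{lengthgeneral} applied at $t'$, some regular $r\in(t,t')$ satisfies
$$n(r)\leq\frac{\ell(t')}{t'-t}\leq\Bigl(\frac{20(d-1)}{1-t}\Bigr)^{d-1}.$$
The bound for $N(X,t)$ follows from \eqref{counts}.
\end{proof}

\begin{theorem}\label{euclidupper}
For $d\geq3$ and $0\leq t<1$,
$$N(\ell_2^d,t)\leq2\Bigl(\frac{400d}{1-t^2}\Bigr)^{(d-1)/2},\qquad
L(\ell_2^d,t)\leq20\Bigl(\frac{400d}{1-t^2}\Bigr)^{(d-2)/2}.$$
\end{theorem}

\begin{proof}
With $y$ and $\beta$ as before, the two lemmas now give
$400yy'\geq ry^{2+2\beta}$. If $y(t)>0$, the derivative of $-y^{-2\beta}$ is
therefore at least $2\beta r/400$ almost everywhere on $[t,1)$. Hence
$y(t)^{-2\beta}\geq\beta(1-t^2)/400$, and
\begin{equation}\label{lengtheuclid}
\ell(t)\leq20\Bigl(\frac{400(d-2)}{1-t^2}\Bigr)^{(d-2)/2}.
\end{equation}
Define $t'>t$ by $t'^2=t^2+(1-t^2)/(d-1)$. By \eqref{int2}, and
\eqref{lengtheuclid} applied at $t'$, some regular $r\in(t,t')$ satisfies
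$$n(r)^2\leq\frac{\ell(t')^2}{t'^2-t^2}
\leq\Bigl(\frac{400(d-1)}{1-t^2}\Bigr)^{d-1}.$$
Apply \eqref{counts} again.
\end{proof}

\section{Lower bounds for smooth Minkowski spaces}\label{lower}
A \emph{norming functional} of $x\neq0$ is a linear functional $f$ of norm $1$
with $f(x)=\norm{x}$. The space is \emph{smooth} if every $x\neq0$ has exactly
one. The norm is then continuously differentiable away from $0$, and its
derivative at $x$ is the norming functional of $x$.

A \emph{median} of three points $a_1,a_2,a_3$ is a minimizer of
$$F(z)=\norm{a_1-z}+\norm{a_2-z}+\norm{a_3-z}.$$
The medians form a non-empty compact convex set. Suppose that $X$ is smooth and
that a median $z$ differs from all the $a_j$. Differentiating $F$ at $z$ shows
that the norming functionals $f_j$ of $a_j-z$ satisfy the \emph{balancing
condition} of \cite{LM,Sw99},
\begin{equation}\label{balancing}
f_1+f_2+f_3=0.
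\end{equation}

If three points lie outside $B$ and their medians lie inside, then their SMT is
admissible and has a Steiner point in $B$. The next lemma combines many such
triples in a single SMT.

\begin{lemma}\label{grafting}
Let $X$ be smooth, let $0<t<1$ and let $s>0$. For $i=1,\dots,m$ let
$\{a_{i1},a_{i2},a_{i3}\}$ be a triple of diameter at most $s$ that avoids the
interior of $B$ and has all its medians in the interior of $tB$. Suppose that
$\norm{a_{i1}-a_{j1}}\geq24s$ for $i\neq j$. Then some admissible SMT has at least
$m$ Steiner points in $tB$.
\end{lemma}

\begin{proof}
\emph{A single triple.} We drop the index $i$ in this paragraph. Let $z$ be a
median and let $\mu=F(z)\leq2s$. No $a_j$ is a median, so the $a_j$ are distinct
and
\begin{equation}\label{gap}
\norm{a_2-a_1}+\norm{a_3-a_1}>\mu.
\end{equation}
Let $u$ be the unit vector in the direction of $a_1-z$, and consider a point
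$p=a_1+\tau u$ with $\tau\geq0$. We claim that
\begin{align}
\norm{a_j-p}&\geq\norm{a_j-a_1}&&(j=2,3),\label{ray1}\\
\norm{p-w}+\norm{a_2-w}+\norm{a_3-w}&\geq\tfrac12\bigl(\mu+F(w)\bigr)
&&(w\in X).\label{ray2}
\end{align}
By \eqref{balancing}, $f_2(u)=-1-f_3(u)\leq0$, and similarly $f_3(u)\leq0$.
Thus for $j=2,3$ and $\sigma\geq0$,
$$\norm{a_j-z-\sigma u}\geq f_j(a_j-z-\sigma u)\geq\norm{a_j-z}.$$
The left side is convex in $\sigma$, so it is nondecreasing for $\sigma\geq0$.
This proves \eqref{ray1}. The left side of \eqref{ray2} is at least
$$f_1(p-w)+f_2(a_2-w)+f_3(a_3-w)=\mu+\tau.$$
It is also at least $F(w)-\tau$. Averaging the two bounds gives \eqref{ray2}.

\emph{The terminals.} Let $q_i=a_{i1}+12su_i$ and let $\Gamma_i$ be the segment
from $a_{i1}$ to $q_i$. Since $\norm{z_i}<1\leq\norm{a_{i1}}$, convexity shows that
$\Gamma_i$ avoids the interior of $B$. Continue $\Gamma_i$ from $q_i$ radially
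outwards to a large distance, and join the far ends by polygonal paths that stay
far from $B$. Call the resulting connected union of segments $\Gamma$.

For all $i,j$ we have $\norm{q_j-a_{i1}}\geq12s$, $\norm{q_j}\geq1$ and
$\norm{a_{i1}}\leq1+2s$. For $\lambda\geq1$, the distance
$\norm{\lambda q_j-a_{i1}}$ is therefore at least $12s-(\lambda-1)\norm{q_j}$ and
at least $(\lambda-1)\norm{q_j}-2s$. Hence it is at least $5s$. It follows that
every point of $\Gamma\setminus\Gamma_i$ has distance at least $5s$ from $a_{i1}$.
Let $D_i$ be the closed ball of radius $4s$ around $a_{i1}$. These balls are
disjoint.

Let $0<\epsilon<s$ be small, and let $U$ be the closed $\epsilon$-neighbourhood of
$\Gamma$. By \eqref{ray1} we may assume that $U$ contains no $a_{i2}$ or $a_{i3}$.
Subdivide the segments of $\Gamma$ into pieces of length at most $\eta$, and let
$S_0$ be the set of endpoints of the pieces. It contains every $a_{i1}$. Let $T$ be
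an SMT of
$$S_0\cup\{a_{i2},a_{i3}:1\leq i\leq m\}.$$
Then $T$ is admissible, and $\abs{T}\leq\abs{\Gamma}+\sum_i\mu_i$.

Each component of $T\cap U$ that meets $S_0$ reaches the boundary of $U$, so it has
length at least $\epsilon$. There are thus at most $\abs{T}/\epsilon$ such
components. They can be joined to each other by fewer than $\abs{T}/\epsilon$ of
the pieces. If we also join each $z_i$ to its triple, we obtain a connected set
containing all terminals. By the minimality of $T$,
\begin{equation}\label{outside}
\abs{T\setminus U}\leq\sum_i\mu_i+\eta\abs{T}/\epsilon\leq\sum_i\mu_i+\epsilon,
\end{equation}
where the last step holds if $\eta$ is chosen small enough in terms of $\epsilon$.

\emph{Locating the Steiner points.} Follow the paths in $T$ from $a_{i2}$ and from
$a_{i3}$ towards $a_{i1}$. Stop each of them when it first reaches $U$ or the
boundary of $D_i$. Let $\lambda_i$ be the length of the union of the two stopped
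paths. Every point of $U\cap D_i$ is within $\epsilon$ of $\Gamma_i$, so there are
three cases.
\begin{enumerate}
\item One of the paths reaches the boundary of $D_i$. Then
$\lambda_i\geq3s\geq\mu_i+s$.
\item Both paths end in $U$ and they are disjoint. Then \eqref{ray1} gives
$$\lambda_i\geq\norm{a_{i2}-a_{i1}}+\norm{a_{i3}-a_{i1}}-2\epsilon.$$
\item The paths merge at a point $w_i\in D_i$ and end together in $U$. Then
\eqref{ray2} gives $\lambda_i\geq\frac12(\mu_i+F_i(w_i))-\epsilon$.
\end{enumerate}
In every case $\lambda_i\geq\mu_i-2\epsilon$. Since
$\sum_i\lambda_i\leq\abs{T\setminus U}$, it follows from \eqref{outside} that
$\lambda_i\leq\mu_i+2m\epsilon$ for each $i$.

For small $\epsilon$ this excludes the first case, and by \eqref{gap} also the
second. So $F_i(w_i)\leq\mu_i+(4m+2)\epsilon$. By compactness, $w_i$ then lies in
the interior of $tB$, provided that $\epsilon$ is small enough. The paths of $T$ to
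$a_{i1}$, $a_{i2}$ and $a_{i3}$ leave $w_i$ along three different edges, so $w_i$
is a Steiner point. The $w_i$ are distinct because the $D_i$ are disjoint.
\end{proof}

\begin{theorem}\label{euclidlower}
Let $d\geq3$ and $\frac12\leq t<1$, and put $\delta=1-t^2$. Then
$$N(\ell_2^d,t)\geq\bigl(72\sqrt\delta\,\bigr)^{-(d-1)},\qquad
L(\ell_2^d,t)\geq\tfrac1{72}\bigl(72\sqrt\delta\,\bigr)^{-(d-2)}.$$
\end{theorem}

\begin{proof}
Put $\rho=72\sqrt\delta$. If $\rho>1$, a single edge through the origin proves both
inequalities, so assume $\rho\leq1$.

Take a maximal set of unit vectors $a_{11},\dots,a_{m1}$ with mutual distances at
least $\rho$. The balls of radius $\rho$ around them cover the unit sphere. Each
ball covers a cap whose base has radius at most $\rho$, and such a cap has
normalized measure at most $\rho^{d-1}$. Hence $m\geq\rho^{-(d-1)}$.

Since $d\geq3$, each $a_{i1}$ is a vertex of an equilateral triangle inscribed in
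the unit sphere whose centre has norm $\sqrt{1-3\delta}$ and whose plane is
orthogonal to that centre. The side of the triangle is $s=3\sqrt\delta=\rho/24$,
and its only median is its centre. Apply Lemma~\ref{grafting} with the radius
$t_1=\sqrt{1-2\delta}<t$. We obtain an admissible SMT with $b(t_1)\geq m$.
By \eqref{counts} and \eqref{int2}, this tree has $e(t)\geq m$ and
$$\ell(t)^2\geq(t^2-t_1^2)\,m^2=\delta m^2.\qedhere$$
\end{proof}

In euclidean space a median lies in the convex hull of its triple. A triple on the
sphere must therefore have size about $\sqrt\delta$ to have a median at depth
$\delta$. In other spaces much smaller triples suffice, because of the following
result \cite{BFS}.

\begin{BFS}
A real normed space of dimension at least $3$ is an inner product space if and only
if, for any three points, the set of their medians meets their convex hull.
\end{BFS}

\begin{theorem}\label{main}
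Let $X$ be a smooth Minkowski space of dimension $d\geq3$. Put $\alpha=\frac12$ if
$X$ is isometric to $\ell_2^d$, and $\alpha=1$ otherwise. There are constants
$c,C>0$ depending on $X$ such that for all $t<1$ sufficiently close to $1$,
\begin{gather*}
c\,(1-t)^{-\alpha(d-1)}\leq N(X,t)\leq C\,(1-t)^{-\alpha(d-1)},\\
c\,(1-t)^{-\alpha(d-2)}\leq L(X,t)\leq C\,(1-t)^{-\alpha(d-2)}.
\end{gather*}
In particular, $\alpha=1$ for $\ell_p^d$ whenever $1<p<\infty$ and $p\neq2$.
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{general} and \ref{euclidupper}, and the
euclidean lower bounds are Theorem~\ref{euclidlower}. So let $X$ be non-euclidean.

Choose $v_1,v_2,v_3$ whose set $M$ of medians misses their convex hull. These two
compact convex sets are strictly separated by a functional $\phi$ of norm $1$.
After translating and scaling the triple, we may assume that
$$\phi(v_j)\geq1\quad(j=1,2,3),\qquad\phi\leq-4\ \text{ on } M.$$
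Let $x_0$ be a unit vector with $\phi(x_0)=1$. Then $\phi$ is the derivative of the
norm at $x_0$. Since the derivative is continuous, there are a neighbourhood $V$ of
$x_0$ in the unit sphere and a number $0<\delta_0<\frac12$ such that
$$\bigl\lvert\,\norm{x+\delta y}-1-\delta\phi(y)\bigr\rvert\leq\delta$$
for all $x\in V$, $0<\delta\leq\delta_0$ and $y\in M\cup\{v_1,v_2,v_3\}$.

Consequently the triple $x+\delta\{v_1,v_2,v_3\}$ avoids the interior of $B$, while
all points of its median set $x+\delta M$ have norm at most $1-3\delta$. The
diameter $s$ of this triple is a constant multiple of $\delta$. As $V$ is a
neighbourhood in a $C^1$ hypersurface, it contains $m\geq c\,\delta^{-(d-1)}$
points with mutual distances at least $24s$.

Lemma~\ref{grafting} now gives an admissible SMT with $b(1-2\delta)\geq m$. For
$t=1-\delta$, this tree has $e(t)\geq m$ by \eqref{counts} and
$\ell(t)\geq\delta m$ by \eqref{counts} and \eqref{int1}.
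\end{proof}

The lower bounds were obtained by counting Steiner points. By \eqref{counts}, they
therefore also hold for the number of Steiner points in $tB$ and for the number of
crossings of its boundary. We do not claim that they remain valid if $T\cap B$ is
required to be connected or full, a variant that is also proposed in \cite{Tep}.

\section{Lower bounds for $\ell_2^d$ and $\ell_1^d$ in high dimensions}
\label{dimension}
Theorem~\ref{euclidlower} gives a bound that is exponential in $d$ when $t$ is close
to $1$. We now obtain such a bound for $t=\frac12$, the case singled out in
\cite{Tep}. We use the following standard facts about euclidean SMT's \cite{GP}.
The tree lies in the convex hull of the terminals, edges meet at angles of at least
$120^\circ$, and each Steiner point has three coplanar edges meeting at exactly
$120^\circ$.

\begin{theorem}\label{halfball}
There is an absolute constant $c>0$ such that $N(\ell_2^d,\frac12)\geq e^{cd}$ for
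all sufficiently large $d$.
\end{theorem}

\begin{proof}
Let $\epsilon=1/200$ and $m=\lfloor e^{\epsilon^2d/4}\rfloor$. By Hoeffding's
inequality and a union bound, there is a set $S$ of $m$ vectors in
$\{\pm d^{-1/2}\}^d$ with $\abs{\ipr{a}{a'}}\leq\epsilon$ for $a\neq a'$. Let $T$ be
an SMT of $S$. It is admissible. For $a\in S$ and $a',a''\in S\setminus\{a\}$ we
have $\ipr{a'-a}{a''-a}\geq1-3\epsilon>0$, so two edges at $a$ would form an acute
angle. Thus all terminals are leaves, and there are $m-2$ Steiner points.

To each directed edge $(z,z')$ we assign a point $p(z,z')$ on the ray from $z$
through $z'$, at or beyond $z'$, which lies in the convex hull of the terminals on
the side of $z'$. If $z'$ is a terminal, put $p(z,z')=z'$. The other points are
defined recursively, as follows. Let $z$ be a Steiner point with neighbours
$z_1,z_2,z_3$. Whenever $p_i=p(z,z_i)$ has been defined, put
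$r_i=\norm{p_i-z}_2>0$. For $\{i,j,k\}=\{1,2,3\}$ define
$$p(z_k,z)=\frac{r_jp_i+r_ip_j}{r_i+r_j}.$$
This is the point where the bisector of the angle $p_izp_j$ meets the segment
$p_ip_j$, so it has the required properties.

Fix $z$. Put $\sigma_i=\norm{p_i}_2^2\leq1$, and let $w_i$ be proportional to
$1/r_i$ with $\sum_iw_i=1$. Then $z=\sum_iw_ip_i$, and for $i\neq j$,
$$\norm{p_i-p_j}_2^2=r_i^2+r_j^2+r_ir_j,\qquad\abs{\ipr{p_i}{p_j}}\leq\epsilon.$$
Suppose that $w_i\leq w_j$, and put
$\omega=w_i/(w_i+w_j)=r_j/(r_i+r_j)\leq\frac12$. Then
\begin{align*}
\sigma_i-\sigma_j+4\epsilon&\geq\norm{p_i-p_k}_2^2-\norm{p_j-p_k}_2^2
\geq r_i^2-r_j^2\\
&=(1-2\omega)(r_i+r_j)^2\geq(1-2\omega)(\sigma_i+\sigma_j-2\epsilon).
\end{align*}
Hence
\begin{equation}\label{order}
\sigma_j\leq\sigma_i+4\epsilon,\qquad
(1-\omega)\sigma_j\leq\omega\sigma_i+3\epsilon,\qquad
w_j\sigma_j\leq w_i\sigma_i+3\epsilon.
\end{equation}
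The middle inequality gives
\begin{equation}\label{half}
\norm{p(z_k,z)}_2^2\leq\omega^2\sigma_i+(1-\omega)^2\sigma_j+\epsilon
\leq\omega\sigma_i+4\epsilon\leq\tfrac12+4\epsilon.
\end{equation}
Next we use the identity
$$3\sum_iw_iy_i-\sum_iy_i=\sum_{i<j}(w_i-w_j)(y_i-y_j)$$
with $y_i=w_i\sigma_i$ and with $y_i=\sigma_i$. Since
$\sum_{i<j}\abs{w_i-w_j}\leq2$, the outer inequalities in \eqref{order} give
$$\norm{z}_2^2\leq\sum_iw_i^2\sigma_i+\epsilon
\leq\tfrac13\sum_iw_i\sigma_i+3\epsilon\leq\tfrac19\sum_i\sigma_i+4\epsilon.$$
If at most one neighbour of $z$ is a terminal, then $\sum_i\sigma_i\leq2+8\epsilon$
by \eqref{half}, and so $\norm{z}_2^2\leq\frac29+5\epsilon<\frac14$. At least
$m/2-2$ Steiner points are of this kind.
\end{proof}

The factor $d^{\,d}$ in Theorem~\ref{general} cannot be replaced by an exponential
one. The example uses the freedom to slide edges in a rectilinear SMT. Its
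minimality is proved by rounding coordinates, as in the work of Hanan \cite{Hanan}.

\begin{theorem}\label{rectilinear}
Let $0<t<1$, and let $k$ be an integer with $1/t<k<d$. Then
$$N(\ell_1^d,t)\geq\Bigl(\frac{tk-1}{4}\Bigr)^{d-k}.$$
For fixed $t\in(0,1)$, both $\log N(\ell_1^d,t)$ and $\log\sup_{\dim X=d}N(X,t)$
are therefore equal to $d\log d+O(d\log\log d)$ as $d\to\infty$.
\end{theorem}

\begin{proof}
Write $\ell_1^d=\ell_1^{d-k}\oplus_1\ell_1^k$. Let $P$ be a maximal subset of the
ball of radius $tk-1$ in $\ell_1^{d-k}$ with mutual distances at least $4$.
Comparing volumes gives $\#P\geq((tk-1)/4)^{d-k}$. Choose a finite set
$P'\supseteq P$ in $\ell_1^{d-k}$ that has a spanning tree with all edges of length
at most $2$. Let $\Lambda$ be the length of an SMT of $P'$. Put $Q=\{\pm1\}^k$, fix
$q_0\in Q$, and take as terminals
$$S=(P\times Q)\cup(P'\times\{q_0\}).$$

Let $H$ be the binary tree in $\ell_1^k$ that joins each point
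$(s_1,\dots,s_j,0,\dots,0)$, where $0\leq j<k$ and $s_i=\pm1$, to the two points
$(s_1,\dots,s_j,\pm1,0,\dots,0)$. We merge the two edges at the origin into one.
The set of leaves of $H$ is $Q$, and its length is $2(2^k-1)$. Let $T$ be the union
of the trees $\{p\}\times H$, $p\in P$, and an SMT of $P'$ placed in the layer
$\ell_1^{d-k}\times\{q_0\}$. Then
$$\abs{T}=\Lambda+2(2^k-1)\#P.$$
We claim that $T$ is an SMT of $S$.

Let $T'$ be any tree containing $S$. Its length is the sum of its lengths in the
$d$ coordinates. Consider one of the last $k$ coordinates. For some level
$\theta\in(-1,1)$ containing no vertex, twice the number of edges crossing that
level is at most the length in this coordinate. Replace the coordinate of each
vertex by $1$ or $-1$, according to whether it is above or below $\theta$. This
fixes the terminals and does not increase the length. So we may assume that all
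vertices of $T'$ lie in the layers $\ell_1^{d-k}\times\{q\}$, $q\in Q$, if we allow
edges of length zero.

Delete the edges joining different layers. Each of them has length at least $2$.
Among the remaining components that contain terminals, let $c_0$ lie in the layer
of $q_0$ and $c_1$ in other layers. We bound three contributions to $\abs{T'}$.
\begin{enumerate}
\item The deleted edges have total length at least $2(c_0+c_1-1)$.
\item The $c_0$ components can be joined by $c_0-1$ edges of length at most $2$, so
their total length is at least $\Lambda-2(c_0-1)$.
\item If a component in another layer contains $h\geq2$ terminals, it has length at
least $2$ in each of the $h$ disjoint open balls of radius $2$ around them. So a
component with $h\geq1$ terminals has length at least $2(h-1)$. The $c_1$
components therefore have total length at least $2\bigl((2^k-1)\#P-c_1\bigr)$.
\end{enumerate}
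Adding these gives $\abs{T'}\geq\abs{T}$, which proves the claim.

All terminals have norm at least $k$. For each $p\in P$, the point
$(p,(1,0,\dots,0))$ is a Steiner point of $T$ of norm at most $tk$. Scaling by
$1/k$ proves the inequality. For the last statement take
$k=\lfloor d/\log d\rfloor$ and use Theorem~\ref{general}.
\end{proof}

It remains open whether $N(\ell_2^d,\frac12)$ grows faster than exponentially.

\section{Degrees for elliptic norms}\label{elliptic}
A norm is \emph{elliptic} if it is the sum of a norm and a euclidean norm. The
standard piecewise smooth example is
$\norm{\cdot}_1+\lambda\norm{\cdot}_2$. For $0<\lambda\leq1$ the largest degree of a
Steiner point for this norm is $2d$ \cite{Sw07}, which extends an example of Conger
\cite{Conger} in dimension $3$. Conger's conjecture states that no piecewise
differentiable elliptic norm allows a larger degree.

For the non-elliptic norm $\norm{\cdot}_\infty$, Morgan \cite{Morgan} observed that
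the star on the vertices of the cube is an SMT. This follows from Moore's argument
of walking around a tree \cite{GP}. A quantitative form of that argument shows that
the star remains minimal when the norm is perturbed.

\begin{theorem}\label{conger}
Let $0<\lambda\leq2^{-d-1}d^{-1/2}$, and let $X$ be $\R^d$ with the piecewise
$C^\infty$ elliptic norm $\norm{\cdot}_\infty+\lambda\norm{\cdot}_2$. Then the star
joining $0$ to the points of $\{\pm1\}^d$ is an SMT of $\{\pm1\}^d$. Hence
$N(X,0)\geq2^d$, and Conger's conjecture is false for every $d\geq3$.
\end{theorem}

\begin{proof}
Put $m=2^d$. The star has length $m(1+\lambda\sqrt d)$. Let $T$ be an SMT of
$\{\pm1\}^d$. By inserting edges of length zero, we may assume that the terminals
are exactly the leaves and that all other vertices have degree $3$. Write the
$\ell_\infty$-length of $T$ as $m+\epsilon$. For distinct terminals $a,b$, let
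$\pi(a,b)\geq2$ be the $\ell_\infty$-length of the path in $T$ between them.

Any drawing of the abstract tree in the plane orders the terminals cyclically. The
$m$ paths between consecutive terminals cover each edge twice, so their lengths
have sum $2m+2\epsilon$. Thus $\epsilon\geq0$, and each of these paths has length at
most $2+2\epsilon$. Any two terminals are consecutive in some drawing, so
$$2\leq\pi(a,b)\leq2+2\epsilon\qquad\text{for all } a\neq b.$$

Let $z$ be a vertex of degree $3$ and let $a$ be a terminal. Choose terminals $b$
and $c$ in the two branches at $z$ that do not contain $a$. Then
$$\norm{z-a}_\infty\leq\tfrac12\bigl(\pi(a,b)+\pi(a,c)-\pi(b,c)\bigr)
\leq1+2\epsilon.$$
As this holds for every $a\in\{\pm1\}^d$, we have $\norm{z}_\infty\leq2\epsilon$.
Each of the $m$ edges at the terminals therefore has euclidean length at least
$(1-2\epsilon)\sqrt d$. Since $2\lambda m\sqrt d\leq1$, we conclude that
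$$\abs{T}\geq m+\epsilon+\lambda m\sqrt d\,(1-2\epsilon)
\geq m(1+\lambda\sqrt d).\qedhere$$
\end{proof}

\end{document}
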